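\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Filt}[1]{\mathrm{Filt}\!\left(#1\right)}
\newcommand{\stan}[1]{\Delta_{#1}}
\newcommand{\costan}[1]{\nabla_{\! #1}}
\newcommand{\pstan}[1]{\underline{\Delta}_{#1}}
\newcommand{\pdef}{\underline{\delta}}
\renewcommand{\phi}{\varphi}

\title[Highest weight criteria via one inequality]{Highest weight criteria \\ via one inequality}
\author{Claude}
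\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cipriani and Woolf characterised highest weight categories by an identity in the Grothendieck group, and by the existence of a suitable stability function. We give a short, self-contained proof of their theorem. One inequality yields both the necessity and the sufficiency of the identity, and the stability function is given by a closed formula. The proof uses no Ext groups or recollements, and does not assume Bernstein--Gelfand--Gelfand reciprocity. The same method gives a numerical criterion for properly stratified categories.
\end{abstract}

\subjclass{16G10 (primary), 16G20 (secondary)}
\keywords{Highest-weight category, standard filtration, stability function}

\maketitle

\section{Introduction}

Cline, Parshall and Scott \cite{CPS} introduced highest-weight categories to capture a pattern familiar from Lie theory: projective objects are built from standard objects, as projectives in category $\mathcal{O}$ are built from Verma modules. Such categories have since been characterised through recollements \cite{Krause} and exceptional sequences \cite{Krause,BB}, among other ways. Cipriani and Woolf \cite[Thm 4.1]{CW} gave two criteria which are convenient to check, and the purpose of this note is to prove them directly from the definitions.

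Let $\cat{A}$ be a Deligne-finite category over an algebraically-closed field, with ordered simple objects $S_1,\ldots,S_n$. Write $P_i$, $\stan{i}$ and $\costan{i}$ for the indecomposable projective, standard and costandard objects. The first criterion is numerical.

\begin{thm1}[Cipriani--Woolf]
The ordering makes $\cat{A}$ highest weight exactly when, for all $i$, we have $[\stan{i}:S_i]=1$ and $[P_i]=\sum_{j\geq i}[\costan{j}:S_i]\,[\stan{j}]$.
\end{thm1}

The second interprets standard filtrations in terms of stability.

\begin{thm2}[Cipriani--Woolf]
The ordering makes $\cat{A}$ highest weight exactly when, for some stability function, $\stan{1},\ldots,\stan{n}$ are stable with strictly increasing phases and every Harder--Narasimhan factor of every $P_i$ is a direct sum of copies of some $\stan{j}$ with $j\geq i$.
\end{thm2}

The proof in \cite{CW} has three main ingredients. Necessity of the numerical criterion is Bernstein--Gelfand--Gelfand reciprocity, which is derived from the known Ext-orthogonality of standard and costandard objects. Sufficiency comes from bounding the length of $P_i$ along a chain of recollements. The stability function is obtained by fixing the phases of the simple objects and then adjusting their masses.

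We replace the first two ingredients by the inequality
\[
[X]\ \leq\ \sum_{j=1}^n \dim\Hom(X,\costan{j})\,[\stan{j}],
\]
which holds for \emph{every} object $X$, whether or not $\cat{A}$ is highest weight. It is read off from an evaluation morphism $\stan{j}^{d}\to X$. Equality forces the successive evaluation morphisms to be monic, and so produces a standard filtration which is already in Harder--Narasimhan order. Conversely, the right-hand side is subadditive in $X$, so equality passes from standard objects to their extensions. For $X=P_i$ this is the reciprocity identity. We replace the third ingredient by a formula: give $S_j$ the weight $N^j$, where $N$ exceeds the lengths of the standard objects, and take the slope of an object to be the average weight of its composition factors.

Inequalities of this shape are not new. The underlying filtration is the trace filtration of Dlab and Ringel \cite{DR}. For reductive groups its dual is Friedlander's canonical filtration \cite{Friedlander}, and the associated character estimate is used by Mathieu \cite{Mathieu}. Scott \cite{Scott} studies filtrations by quotients of standard objects in categories known to be highest weight, and Chari and Ion \cite{CI} use such filtrations to prove reciprocity for current algebras. Numerical criteria for algebras go back to Wick \cite{Wick} and \'Agoston, Dlab and Luk\'acs \cite{ADL}. Taking lengths when $X=P_i$ recovers the bound in \cite{CW}. Our contribution is to use the one inequality in both directions and to combine it with an explicit slope, so that no highest-weight theory is needed.

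Sections \ref{sec:hwc} and \ref{sec:stab} contain the definitions and their immediate consequences. Both theorems are proved in \S\ref{sec:main}. In \S\ref{sec:ps}, which is not needed for that proof, we adapt the argument to the properly stratified categories of \cite[\S5]{CW}, for which a numerical criterion was left open there. Two examples follow in \S\ref{sec:examples}.

\section{Highest-weight categories}
\label{sec:hwc}

Let $k$ be an algebraically-closed field and $\cat{A}$ a \emph{Deligne-finite} $k$-linear category, that is, one equivalent to the finite-dimensional modules over a finite-dimensional $k$-algebra. List its simple objects, up to isomorphism, as $S_1,\ldots,S_n$, with projective covers $P_j$ and injective hulls $I_j$. We write $\ell(X)$ for the length of $X$, $[X:S_j]$ for its composition multiplicities, and $\hom(X,Y)$ for $\dim_k\Hom(X,Y)$. Let $\cat{A}_j$ be the full subcategory of objects whose composition factors are among $S_1,\ldots,S_j$, so that $\cat{A}_0=0$. Extension closure is denoted by $\mathrm{Filt}$.

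\begin{definition}
The \emph{standard object} $\stan{j}$ is the largest quotient of $P_j$ in $\cat{A}_j$; dually, the \emph{costandard object} $\costan{j}$ is the largest subobject of $I_j$ in $\cat{A}_j$. We call $\cat{A}$ \emph{highest weight} for the given ordering if, for all $i$, we have $\End(\stan{i})\cong k$ and $P_i\in\Filt{\stan{i},\ldots,\stan{n}}$.
\end{definition}

Being a non-zero quotient of $P_j$, the object $\stan{j}$ has simple top $S_j$. For any $X$ we have $\hom(P_j,X)=[X:S_j]=\hom(X,I_j)$, since all three are additive on short exact sequences and agree on simple objects. If $X\in\cat{A}_j$ then, by definition, every morphism $P_j\to X$ factors through $\stan{j}$ and every morphism $X\to I_j$ factors through $\costan{j}$. Hence
\begin{equation}
\label{eqn:count}
\hom(\stan{j},X)=[X:S_j]=\hom(X,\costan{j}) \qquad\text{for } X\in\cat{A}_j.
\end{equation}
In particular
\begin{equation}
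\label{eqn:orth}
\begin{aligned}
\hom(\stan{i},\costan{i})&=[\stan{i}:S_i]=\dim\End(\stan{i}),\\
\hom(\stan{i},\costan{j})&=0 \qquad\text{for } i\neq j,
\end{aligned}
\end{equation}
where the second line is (\ref{eqn:count}) for the larger of the two indices.

\section{Stability functions}
\label{sec:stab}

Following Bridgeland \cite{Bridgeland}, a \emph{stability function} is a homomorphism $Z\colon K(\cat{A})\to\C$ on the Grothendieck group such that each $X\neq0$ has $Z(X)=re^{\sqrt{-1}\,\pi\phi(X)}$ with $r>0$ and \emph{phase} $\phi(X)\in(0,1]$. A non-zero $X$ is \emph{semistable} if all its non-zero proper subobjects have phase at most $\phi(X)$, and \emph{stable} if they all have smaller phase. The \emph{Harder--Narasimhan filtration} of $X$ is the unique finite ascending filtration whose factors are semistable of strictly decreasing phase.

Since $Z$ is additive, in a short exact sequence of non-zero objects the middle phase lies between the outer two, strictly so if these differ. We need two standard consequences.

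\begin{lemma}
\label{lem:stab}
An extension of semistable objects of the same phase is semistable of that phase. A stable object $X$ has $\End(X)\cong k$.
\end{lemma}
\begin{proof}
A subobject of an extension of $X''$ by $X'$ is an extension of a subobject of $X''$ by one of $X'$, which gives the first claim. The image of a non-zero, non-invertible endomorphism of a stable $X$ would be both a proper subobject and a proper quotient, so its phase would be both below and above $\phi(X)$. Thus $\End(X)$ is a finite-dimensional division algebra over $k$, and so is $k$.
\end{proof}

\section{A short proof of the two characterisations}
\label{sec:main}

Partially order $K(\cat{A})$ by comparing coefficients in the basis $[S_1],\ldots,[S_n]$. Then $[X]\geq 0$ for every object $X$, with equality only for $X=0$. Define the \emph{defect} of $X$ to be
\[
\delta(X)=\sum_{j=1}^n\hom(X,\costan{j})\,[\stan{j}]-[X]\ \in K(\cat{A}).
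\]

\begin{lemma}
\label{lem:defect}
Let $X\in\cat{A}_m$. Then $\delta(X)\geq0$. If $\delta(X)=0$ there is a filtration $0=X_{m+1}\subset X_m\subset\cdots\subset X_1=X$ in which each $X_j/X_{j+1}$ is a (possibly zero) direct sum of copies of $\stan{j}$.
\end{lemma}
\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Put $d=[X:S_m]$. By (\ref{eqn:count}) a basis of $\Hom(\stan{m},X)$ has $d$ elements, and it defines an exact sequence
\[
0\to K\to\stan{m}^{d}\to X\to Y\to 0 .
\]
Every morphism $\stan{m}\to X$ factors through the image $U$ of the middle arrow, so $[U:S_m]=d$ by (\ref{eqn:count}). Thus $Y\in\cat{A}_{m-1}$.

By (\ref{eqn:count}) again, $\hom(X,\costan{m})=d$ and $\hom(Y,\costan{m})=0$. For all other $j$ we have $\hom(X,\costan{j})\geq\hom(Y,\costan{j})$, because $Y$ is a quotient of $X$. Therefore
\[
\delta(X)-\delta(Y)\ \geq\ d\,[\stan{m}]-[X]+[Y]\ =\ [K].
\]
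By induction $\delta(Y)\geq0$, so $\delta(X)\geq0$. If $\delta(X)=0$ then $K=0$ and $\delta(Y)=0$. In that case $U\cong\stan{m}^d$, and we continue $0\subset U$ by the preimage of the filtration of $Y$.
\end{proof}

\begin{theorem}[{\cite[Thm 4.1]{CW}}]
\label{thm:main}
For a Deligne-finite $k$-linear category $\cat{A}$ with ordered simple objects $S_1,\ldots,S_n$, the following conditions are equivalent:
\begin{enumerate}[(i)]
\item $\cat{A}$ is highest weight for this ordering;
\item $[\stan{i}:S_i]=1$ and $[P_i]=\sum_{j=i}^n[\costan{j}:S_i]\,[\stan{j}]$ for all $i$;
\item for some stability function on $\cat{A}$,
\begin{enumerate}[(a)]
\item the standard objects are stable and $\phi(\stan{1})<\cdots<\phi(\stan{n})$, and
\item for all $i$, each Harder--Narasimhan factor of $P_i$ is a direct sum of copies of some $\stan{j}$ with $j\geq i$.
\end{enumerate}
\end{enumerate}
\end{theorem}

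\begin{proof}
We have $\hom(P_i,\costan{j})=[\costan{j}:S_i]$, which vanishes for $j<i$. So the second equation in (ii) says precisely that $\delta(P_i)=0$.

(i)$\implies$(ii): By (\ref{eqn:orth}), $[\stan{j}:S_j]=1$ and $\delta(\stan{j})=0$ for all $j$. Left exactness of $\Hom$ gives $\delta(X)\leq\delta(X')+\delta(X/X')$ whenever $X'\subset X$. As $P_i$ is filtered by standard objects, $\delta(P_i)\leq0$. Lemma \ref{lem:defect} gives the reverse inequality.

(ii)$\implies$(iii): Fix an integer $N$ greater than every $\ell(\stan{j})$, and set
\begin{equation}
\label{eqn:Z}
Z(X)=-\sum_{j=1}^n N^j\,[X:S_j]+\sqrt{-1}\,\ell(X).
\end{equation}
This is a stability function. The slope $\mu(X)=-\cot\pi\phi(X)$ increases strictly with the phase, and equals the average of $N^j$ over the composition factors $S_j$ of $X$. Hence
\[
\mu(X)\ \leq\ N^{j-1}\ <\ N^j/\ell(\stan{j})\ \leq\ \mu(\stan{j})
\qquad\text{for } 0\neq X\in\cat{A}_{j-1}.
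\]
This applies to $X=\stan{j-1}$. It also applies to each non-zero proper subobject of $\stan{j}$, because the only factor $S_j$ of $\stan{j}$ is its top. This proves (a).

Now filter $P_i$ by Lemma \ref{lem:defect} and discard the zero factors. By (a) and Lemma \ref{lem:stab} the remaining factors are semistable of strictly decreasing phase, so this is the Harder--Narasimhan filtration. The factor of least index is a quotient of $P_i$, so has top $S_i$, and hence that index is $i$. This proves (b).

(iii)$\implies$(i): As in \cite{CW}, (a) and Lemma \ref{lem:stab} give $\End(\stan{i})\cong k$, and (b) gives $P_i\in\Filt{\stan{i},\ldots,\stan{n}}$.
\end{proof}

\begin{remarks}
\leavevmode
\begin{enumerate}
\item The first equation in (ii) follows from the second. If $\delta(P_i)=0$ then the filtration of Lemma \ref{lem:defect} contains $\stan{i}$ exactly once, since $P_i$ has top $S_i$. The classes $[\stan{j}]$ are triangular in the $[S_j]$, hence linearly independent, so $[\costan{i}:S_i]=1$. By (\ref{eqn:count}), both this number and $[\stan{i}:S_i]$ equal $\hom(\stan{i},\costan{i})$.
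\item The classes $\delta(P_i)$ are non-negative, so they all vanish exactly when their sum has length zero. Thus $\cat{A}$ is highest weight if and only if
\[
\sum_{i=1}^n\ell(P_i)=\sum_{j=1}^n\ell(\stan{j})\,\ell(\costan{j});
\]
compare the criteria for algebras in \cite{Wick,ADL}.
\end{enumerate}
\end{remarks}

\section{Properly stratified categories}
\label{sec:ps}

In this section $\cat{A}$ is any length abelian category with enough projectives and finitely many simple objects $S_1,\ldots,S_n$; there is no ground field. The \emph{proper standard object} $\pstan{j}$ is the largest quotient of $\stan{j}$ containing $S_j$ just once, equivalently the largest quotient of $P_j$ whose radical lies in $\cat{A}_{j-1}$. In the terminology of \cite[\S5]{CW}, $\cat{A}$ is \emph{properly stratified} if $P_i\in\Filt{\pstan{i},\ldots,\pstan{n}}$ for all $i$.

As a substitute for $\hom(X,\costan{j})$, let $c_j(X)$ be the multiplicity of $S_j$ in the largest quotient of $X$ lying in $\cat{A}_j$. The equivalence of (i) and (iii) below is due to Cipriani and Woolf. For finite-dimensional algebras, compare (ii) with \cite{ADL}.

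\begin{theorem}
The following conditions are equivalent:
\begin{enumerate}[(i)]
\item $\cat{A}$ is properly stratified;
\item $[P_i]=\sum_{j=1}^n c_j(P_i)\,[\pstan{j}]$ for all $i$;
\item for some stability function, $\pstan{1},\ldots,\pstan{n}$ are stable with strictly increasing phases and each Harder--Narasimhan factor of each $P_i$ lies in $\Filt{\pstan{j}}$ for some $j\geq i$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $\pdef(X)=\sum_j c_j(X)[\pstan{j}]-[X]$. Taking the largest quotient in $\cat{A}_j$ is left adjoint to the inclusion of $\cat{A}_j$, hence right exact, so $\pdef$ is subadditive on short exact sequences. Also $\pdef(\pstan{i})=0$, because $c_j(\pstan{i})$ is $1$ for $j=i$ and $0$ otherwise.

Given $X\neq0$, let $m$ be least with $X\in\cat{A}_m$, and choose $U\subset X$ minimal subject to $[U:S_m]\neq0$. There is a non-zero morphism $P_m\to U$. By minimality it is epic and the radical of $U$ lies in $\cat{A}_{m-1}$. Hence $U\cong\pstan{m}/K$ for some $K$. For $Y=X/U$ we have $c_m(X)=c_m(Y)+1$ and $c_j(X)\geq c_j(Y)$ for all $j$, so
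\[
\pdef(X)-\pdef(Y)\ \geq\ [\pstan{m}]-[U]\ =\ [K].
\]
By induction on length $\pdef(X)\geq0$, and if $\pdef(X)=0$ then $X$ has an ascending filtration by proper standard objects with weakly decreasing indices.

Now (i) gives $\pdef(P_i)\leq0$, and hence (ii). Assume (ii), and define $Z$ by (\ref{eqn:Z}) with $N$ greater than every $\ell(\pstan{j})$. The slope estimate in the proof of Theorem \ref{thm:main} makes the $\pstan{j}$ stable with strictly increasing phases. Grouping the factors of equal index in the above filtration of $P_i$ gives its Harder--Narasimhan filtration, and the least index is $i$ because $P_i$ has top $S_i$. This is (iii), which plainly implies (i).
\end{proof}

\section{Examples}
\label{sec:examples}

We follow the proof of Theorem \ref{thm:main} through two algebras from \cite[\S7]{CW}. Both are quotients of the path algebra of the quiver with arrows $\alpha\colon1\to2$ and $\beta\colon2\to1$, with paths written from left to right. In both, $\stan{1}=S_1=\costan{1}$, while $\stan{2}=P_2$ and $\costan{2}=I_2$ have class $[S_1]+[S_2]$. With $N=3$ the slopes of $\stan{1}$ and $\stan{2}$ are $3$ and $6$.

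\begin{example}
Impose the relation $\beta\alpha=0$. Then $[P_1]=2[S_1]+[S_2]$ and $\delta(P_1)=0=\delta(P_2)$, so the category is highest weight. The evaluation morphism $\stan{2}\to P_1$ is monic with cokernel $\stan{1}$, and gives the Harder--Narasimhan filtration of $P_1$.
\end{example}

\begin{example}
Impose $\alpha\beta=0$ as well. Then $[P_1]=[S_1]+[S_2]$ and $\delta(P_1)=[S_1]$, so the category is not highest weight. The defect is the class of the kernel of the evaluation morphism $\stan{2}\to P_1$.
\end{example}

\end{document}
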